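\documentclass[preprint,showpacs,amsmath,amssymb,pre]{revtex4}
\usepackage{bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}[1][Proof]{\par\noindent\textit{#1.}\ }{\hfill$\square$\par\medskip}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Permanent Trapping and Decay Law in the Time-Dependent Elliptical Billiard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pacs{05.45.-a,05.45.Ac}

\begin{abstract}
We study the escape of particles from a periodically driven ellipse through a
hole at the end of the major axis. Simulations have suggested that the driving
replaces the saturation value of the static billiard by an algebraic decay to
zero. We prove that a saturation value persists for every analytic driving of
the half-diameters that keeps the billiard noncircular, whatever its amplitude
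and frequency. For most large initial speeds $v$, a fraction of at least
$\mathrm{const}\cdot v^{-1/(2m)}$ of the particles never escapes, where $2m$ is
the lowest order of resonance swept by the orbit along the minor axis. For the
standard breathing ellipse the exponent is $1/6$. We also derive the exact decay
law in the limit of high speed, and show that at any fixed speed the saturation
value tends to the static one as the amplitude tends to zero.
\end{abstract}

\maketitle

\section{Introduction}

The fraction $N(t)$ of particles that remain in an open billiard reflects the
structure of its phase space. It typically decays exponentially for chaotic and
algebraically for integrable dynamics \cite{Bau90,Bun05}, and it can be measured
with cold atoms confined by light \cite{Exp01}. If the wall moves, the energy is
not conserved and the collision mapping becomes four-dimensional \cite{Koi95}.
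Much less is known about the escape in this case.

Lenz, Diakonos and Schmelcher \cite{Le07a,Le07b} investigated an ellipse with a
hole at the end of the major axis. In the static billiard $N(t)$ saturates,
because librating orbits do not reach the hole. From simulations the authors
concluded that harmonic oscillations of the wall destroy this saturation value,
and that $N(t)$ decays asymptotically as a power of $t$ whose exponent depends on
the amplitude. They also observed that fast librators are emitted with reduced
speed.

Later work has mainly addressed the closed billiard. Fermi acceleration was found
numerically in ref.~\cite{Le08}, and accelerating orbits were constructed in
ref.~\cite{Det18} for a driven ellipse with a quartic deformation. Closest to our
subject are two studies that point in opposite directions. The simulations of
ref.~\cite{Le09} show large regular regions around the minor axis at high speed.
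Itin and Neishtadt \cite{Iti03}, on the other hand, showed that scattering on
resonances and capture into them destroy the adiabatic invariance in a slowly
perturbed ellipse. Bounds on the motion for all times are known for the breathing
circle \cite{Kam99}, where the angular momentum reduces the mapping to two
dimensions (see ref.~\cite{Lam26} for recent work on this system). Arnold's
theorem on perpetual adiabatic invariance \cite{Arn63} likewise concerns a single
fast phase. The ellipse has two, and the driving sweeps their frequency ratio
through infinitely many resonances in each period. To our knowledge it has
remained open whether a positive fraction of the librators survives forever.

In this work we show that it does, for arbitrary amplitude and frequency, and we
bound this fraction from below (Theorem~\ref{th:main}). A decay to zero is thus
impossible, for example, for any thermal ensemble. We further obtain the
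amplitude dependence of the emission at high speed in closed form
(Theorem~\ref{th:decay}) and the limit of the saturation value for weak driving
(Theorem~\ref{th:weak}). All results are analytical.

The static ellipse is treated in section~\ref{sec:static}. In
section~\ref{sec:driven} we compute the effect of a single collision with the
moving wall and derive the decay law. Section~\ref{sec:sat} contains the results
on permanent trapping, and the last section discusses their scope.

\section{Static Ellipse}\label{sec:static}

\subsection{Action Variables of the Librators}

Let $A>B>0$ be the half-diameters, $c=\sqrt{A^2-B^2}$ and $\beta=\arcsin(B/A)$,
so that the eccentricity is $\cos\beta$. Besides the speed $v$, the quantity
\begin{equation}\label{eq:s}
 s=\frac{(xv_y-yv_x)^2+c^2v_x^2}{c^2v^2}
\end{equation}
is conserved \cite{Ber81}. It is related to the product $F$ of the angular
momenta used in ref.~\cite{Le07b} by $s=1+F\tan^2\beta$. Rotators have $s>1$.
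Librators have $s<1$ and hit the upper and the lower arc alternately. We identify
these arcs by the symmetry $y\to-y$.

Put $x=c\xi/\cos u$ and $y=c\sqrt{1-\xi^2}\tan u$, with $|\xi|<1$ and
$|u|\le\beta$. In these elliptic coordinates the motion separates. With $k=vc$,
$q=p_\xi/k$ and $z=(\xi,q)$,
\begin{equation}\label{eq:sep}
 s=\xi^2+(1-\xi^2)q^2,\qquad |p_u|=k\,\frac{\sqrt{1-s\cos^2u}}{\cos^2u}.
\end{equation}
In particular $\xi^2\le s$. Let $(j,\theta)$ be action-angle variables of the
function $s(z)$ in the region $s<1$. Then $j(0)=0$ and
\begin{equation}
 \frac{dj}{ds}=\frac{Q(s,\pi/2)}{\pi},\qquad
 Q(s,\beta)=\int_0^\beta\frac{du}{\sqrt{1-s\cos^2u}} .
\end{equation}
The function $s(z)$ is analytic and even, with a nondegenerate minimum at $z=0$.
We can therefore choose $\theta$ such that $\zeta_\pm=\sqrt j\,e^{\pm i\theta}$
are analytic odd coordinates near $z=0$. Moreover $q\,d\xi=j\,d\theta+d\sigma$
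with an analytic even function $\sigma(z)$, $\sigma(0)=0$.

Along a chord, $z$ follows the Hamiltonian flow of $s(z)$. In the time of this
flow, $u$ crosses $[-\beta,\beta]$ at the rate $2\sqrt{1-s\cos^2u}$. Denoting the
next collision by a prime, we get
\begin{equation}\label{eq:chi}
 \theta'=\theta+\chi,\qquad \chi(s,\beta)=\pi\,\frac{Q(s,\beta)}{Q(s,\pi/2)},
 \qquad \chi(0,\beta)=2\beta .
\end{equation}
Clearly $\partial_\beta\chi>0$. Also $\partial_s\chi>0$, because
$\partial_s\ln Q(s,\beta)$ is a weighted mean over $[0,\beta]$ of
$\cos^2u/[2(1-s\cos^2u)]$, which decreases strictly with $u$.

The actions of the billiard are $\bm I=(I,J)$, where
\begin{equation}\label{eq:actions}
 I=kf(s,\beta),\qquad J=kj(s),\qquad
 f=\frac1\pi\int_0^\beta\frac{\sqrt{1-s\cos^2u}}{\cos^2u}\,du .
\end{equation}
Note that $2\pi\,\partial_sf=-\chi\,dj/ds$. The ratio
\begin{equation}
 \rho=J/I=R(s,\beta)=j(s)/f(s,\beta)
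\end{equation}
increases with $s$ and, for $s>0$, decreases with $\beta$. Integrating
$p_u\,du+p_\xi\,d\xi$ along a chord gives its length,
\begin{equation}\label{eq:length}
 \ell=\bar\ell+c\,[\sigma(z')-\sigma(z)],\qquad \bar\ell=c\,(2\pi f+\chi j).
\end{equation}
From \eqref{eq:actions} we have $2\pi\,dI=\bar\ell\,dv-\chi\,dJ$. Hence the
energy $H(\bm I)=v^2/2$, which is homogeneous of degree two, has the gradient
\begin{equation}\label{eq:nu}
 \bm\nu=\nabla H=(v/\bar\ell)\,(2\pi,\chi).
\end{equation}
Near the minor axis $j=s/2+s^2/16+O(s^3)$ and
$\pi f=\tan\beta-\beta j-\frac14j^2\sin\beta\cos\beta+O(j^3)$, which yields
\begin{equation}\label{eq:H}
 H=\frac{(\pi I+\beta J)^2}{2B^2}+\frac{J^2}{4A^2}+O(J^3/I).
\end{equation}
Finally, let $t$ be the time of a collision and $\hat t=t-c\sigma/v$. Then
\begin{equation}\label{eq:that}
 \hat t'=\hat t+\bar\ell/v,\qquad
 p_\xi\,d\xi-H\,dt=J\,d\theta-H\,d\hat t+d(k\sigma/2).
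\end{equation}

\subsection{Saturation Value}

We write the boundary as $(A\cos\varphi,B\sin\varphi)$ and take the hole
$|\varphi|<\triangle/2$, with $0<\triangle<\pi$. Since $\xi=\cos\varphi$ on the
boundary, the hole cannot be hit if
\begin{equation}
 s<s_h=\cos^2(\triangle/2).
\end{equation}
Throughout, the particles are released inside the billiard at $t=0$, with speed
$v$ and a uniformly distributed direction. The position is independent of the
direction, and its distribution is arbitrary except that the foci carry no mass.
This covers the ensembles of ref.~\cite{Le07b}, which start on the smallest
ellipse. (Using only the inward directions would change nothing below.) We denote
the initial value of \eqref{eq:s} by $s_{\rm in}$ and the fraction of remaining
particles by $N_v(t)$.

Away from the foci, $s_{\rm in}$ is a nonconstant analytic function of the
direction, so its distribution has no atoms. The rotation number is a nonconstant
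analytic function of $s$, by \eqref{eq:chi} for librators and by
ref.~\cite{Cha88} for rotators. Almost every orbit is therefore dense on its
invariant curve. We conclude:

\begin{lemma}\label{le:static}
In the static ellipse almost every particle with $s_{\rm in}>s_h$ hits the hole
after finitely many transversal collisions. The saturation value is
$N_s=\Prob(s_{\rm in}<s_h)$.
\end{lemma}

\section{Time-dependent Ellipse}\label{sec:driven}

From now on the boundary is $\bm b=(A(t)\cos\varphi,B(t)\sin\varphi)$, where
$A(t)>B(t)>0$ are real analytic and have period $T$. The breathing ellipse of
ref.~\cite{Le07b} is
\begin{equation}\label{eq:breathing}
 A(t)=2+C\sin\omega t,\qquad B(t)=1+C\sin\omega t,\qquad 0<C<1 .
\end{equation}
The quantities $c,\beta,H,\bm\nu$ refer to the ellipse frozen at time $t$. We
write $a\asymp b$ if $a/b$ lies between two positive constants.

\subsection{Mapping}

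We parametrize the arcs by $\xi$, put $W=\bm b\cdot\partial_t\bm b/2$ and define
at each collision
\begin{equation}
 p=\bm v\cdot\partial_\xi\bm b-\partial_\xi W,\qquad
 E=\tfrac12|\bm v|^2-\bm v\cdot\partial_t\bm b+\partial_tW .
\end{equation}
By the reflection law, the incoming and the outgoing velocity give the same $p$
and $E$. Time and energy were used as conjugate variables in ref.~\cite{Koi95}.
The term $W$ is modeled on the transformation known for uniformly expanding
containers \cite{Ber84}. With $\lambda=p\,d\xi-E\,dt$ and $\tau=t'-t$, the
collision mapping $\mathcal M$ satisfies
\begin{equation}\label{eq:exact}
 \mathcal M^*\lambda-\lambda=dS,\qquad S=\frac{|\bm b'-\bm b|^2}{2\tau}-W'+W .
\end{equation}
We insert the identity
$(A'\xi'-A\xi)^2=AA'(\xi'-\xi)^2+(A'-A)(A'\xi'^2-A\xi^2)$ and its analog for the
$y$ component. The terms of order $\tau^0$ cancel, and
\begin{equation}\label{eq:S}
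 S=\frac{\ell(\xi,\xi';\bar t)^2}{2\tau}+\tau S_1(\xi,\xi',\bar t,\tau).
\end{equation}
Here $S_1$ is analytic and $\ell$ is the chord length in the ellipse frozen at
$\bar t=(t+t')/2$.

Put $w=\sqrt{2E}$, which differs from the speed by $O(1)$, and
$\bar w=\ell/\tau$. The relations $p=-\partial_\xi S$, $p'=\partial_{\xi'}S$,
$E=\partial_tS$ and $E'=-\partial_{t'}S$ become
\begin{subequations}\label{eq:map}
\begin{align}
 p&=-\bar w\,\partial_\xi\ell+O(\tau),&
 p'&=\bar w\,\partial_{\xi'}\ell+O(\tau),\label{eq:mapa}\\
 w&=\bar w+\tfrac12\partial_t\ell+O(\tau),&
 w'&=\bar w-\tfrac12\partial_t\ell+O(\tau).\label{eq:mapb}
\end{align}
\end{subequations}
We set $k=wc(t)$ and $z=(\xi,p/k)$, and define $s,j,\theta,\bm I,\rho$ by the
static formulas. The inequality $\xi^2\le s$ remains exact, so that a collision
with $s<s_h$ misses the hole.

Fix $s_1<1$ and let $s\le s_1$. The static chords are transversal to the wall,
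and thus $\partial_\xi\partial_{\xi'}\ell\ne0$. By the implicit function theorem,
$z'$, $w\tau$ and $w'-w$ are analytic functions of $(z,t,1/w)$ up to and
including $1/w=0$, where $z\mapsto z'$ is the static mapping. Transversality also
excludes intermediate collisions for large $w$. By the symmetry $x\to-x$, $z'$ is
odd in $z$, while $\tau$ and $w'$ are even. Consequently
\begin{equation}\label{eq:zeta}
 \zeta_\pm'=e^{\pm i\chi}\zeta_\pm+w^{-1}U_\pm(z,t,1/w)
\end{equation}
with $U_\pm$ analytic and odd in $z$. In particular
$\theta'=\theta+\chi+O(1/w)$ and $j'=j\,[1+O(1/w)]$, uniformly down to $z=0$.

\subsection{Effect of a Single Collision}

Let $\bar k=\bar w\,c(\bar t)$. Equation \eqref{eq:mapb} gives
$k=\bar k+\mu+O(1/w)$ and $k'=\bar k-\mu+O(1/w)$, with
$\mu=\frac12c^2\,\partial_t(\ell/c)$. The ratio $\ell/c$ depends on time only
through $\beta$. We differentiate \eqref{eq:length} at fixed $\xi$ and $\xi'$.
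Then $d\sigma=-j\,d\theta$ at both ends of the chord, which cancels $j\,d\chi$,
and $2\pi\,\partial_sf\,ds$ cancels $\chi\,dj$. Thus
$\partial_\beta(\ell/c)=2\pi\,\partial_\beta f$ and
\begin{equation}\label{eq:mu}
 \mu=\pi c^2\dot\beta\,\partial_\beta f=A^2\dot\beta\sqrt{1-s\cos^2\beta}.
\end{equation}
By \eqref{eq:mapa}, the points $(\xi,p/\bar k)$ and $(\xi',p'/\bar k)$ are, up to
$O(w^{-2})$, consecutive collisions of a static ellipse. To this accuracy they
have the same $s$. Replacing $\bar k$ by $k$ and $k'$, respectively, and using
$q\,\partial_qs=2(s-\xi^2)$, we obtain
\begin{equation}\label{eq:ds}
 s'-s=\frac{2\mu}{k}\,(2s-\xi^2-\xi'^2)+O(w^{-2}).
\end{equation}
This formula contains the combined effect of the vertical and horizontal
processes of ref.~\cite{Le07b}. To leading order the bracket is nonnegative.
Since $\beta'-\beta=\dot\beta\ell/w+O(w^{-2})$ and $\chi$ increases in both
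arguments,
\begin{equation}\label{eq:dchi}
 \chi'-\chi=\dot\beta\,\Gamma(z,t)/w+O(w^{-2}),\qquad
 \Gamma\ge\ell\,\partial_\beta\chi>0 .
\end{equation}
Thus \textit{the rotation angle of a fast librator follows $\beta$
monotonically}. This will exclude capture into resonance.

For the actions, put $X=q\,\partial_qj$. Equations \eqref{eq:actions},
\eqref{eq:mu} and \eqref{eq:ds} give, up to $O(1/w)$,
\begin{equation}
 J'-J=\mu\,(X+X'-2j),\qquad
 I'-I=\mu\Big[\frac{\ell}{\pi c}-2f-\frac{\chi}{2\pi}(X+X')\Big],
\end{equation}
where the right-hand sides are evaluated with the static mapping. The mean of $X$
over $\theta$ is $j$, because $\partial_qj=\partial_\theta\xi$. The mean of $\ell$
is $\bar\ell$. Both right-hand sides therefore have mean zero, and
\begin{equation}\label{eq:kick}
 \bm I'-\bm I=\dot\beta(t)\sum_{l\neq0}\bm a_l(j,t)\,e^{2il\theta}
 +O\Big(\frac{|z|^2}{w}+\frac1{w^2}\Big).
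\end{equation}
The sum is an analytic even function of $z$. Hence $\bm a_l$ is $j^{|l|}$ times an
analytic function, and $\bm a_l$ and its first derivatives decay exponentially in
$|l|$, uniformly for $s\le s_1$.

It remains to justify the remainder in \eqref{eq:kick}. It is $1/w$ times an
analytic function that is even in $z$, so we only need to show that it is
$O(w^{-2})$ at $z=0$. There $J=J'=0$ and $\pi I=wB$. With the flight speed
$V=(B+B')/\tau$ we have $w^2=(V+\dot B)^2+B\ddot B$ and
$w'^2=(V-\dot B')^2+B'\ddot B'$. Therefore
\[
 \pi(I'-I)=\frac{B'^2-B^2}{\tau}-B\dot B-B'\dot B'+O(w^{-2})=O(w^{-2}),
\]
by the trapezoidal rule for the integral of $d(B^2)/dt$.

\subsection{Passage through Resonances}

The $l$th term of \eqref{eq:kick} is resonant when $e^{2il\chi}=1$. Its total
effect is controlled by the following estimate of van der Corput type.

\begin{lemma}\label{le:sum}
Let $K,\Lambda\ge1$ and let $n$ run over at most $K\Lambda$ consecutive integers.
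Let $\tilde\chi_n$ be a real sequence with $|\tilde\chi_n|\le K$ that consists of
at most $K$ monotone pieces. Let $\theta_n,g_n$ be complex, with
$|\im\theta_n|\le Z$, $|g_n|\le K$ and
\[
 |\theta_{n+1}-\theta_n-\tilde\chi_n|\le K/\Lambda,\qquad
 |g_{n+1}-g_n|\le K/\Lambda .
\]
For an integer $l\ne0$ put
$\Sigma=e^{-2|l|Z}\big|\sum_ng_ne^{2il\theta_n}\big|$. Then, with constants that
depend only on $K$:

(a) $\Sigma=O(|l|)$ if $|e^{2il\tilde\chi_n}-1|\ge1/K$ for all $n$;

(b) $\Sigma=O(|l|\sqrt\Lambda)$ if
$|g_n|\le K\Lambda|\tilde\chi_{n+1}-\tilde\chi_n|+K/\Lambda$ for all $n$.
\end{lemma}

\begin{pf}
Put $u_n=e^{2il\theta_n-2|l|Z}$ and $D_n=e^{2il\tilde\chi_n}-1$. Then $|u_n|\le1$
and $D_nu_n=u_{n+1}-u_n+O(|l|/\Lambda)$. Given $0<d\le1$, split the indices into
$O(|l|)$ runs on which $\tilde\chi_n$ is monotone and stays in one component of
$\{|e^{2il\chi}-1|\ge d\}$ or of its complement. On a run of the first kind,
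$1/D_n=-\frac12-\frac i2\cot l\tilde\chi_n$ has size and total variation
$O(1/d)$. Summation by parts shows that these runs contribute $O(|l|/d)$
altogether, which proves (a). On a run of the second kind $\tilde\chi_n$ varies by
$O(d/|l|)$, so that in case (b) the sum of $|g_n|$ over the run is
$O(\Lambda d/|l|+1)$. The choice $d=\Lambda^{-1/2}$ proves (b).
\end{pf}

\begin{lemma}\label{le:adiab}
Fix $s_1<1$ and let $w_0$ be large. Every orbit with $s_n\le s_1$ for $0\le n<L$
and $t_L-t_0\le2T$ satisfies $\bm I_L-\bm I_0=O(\sqrt{w_0})$, and hence
$\rho_L-\rho_0=O(1/\sqrt{w_0})$.
\end{lemma}

\begin{pf}
Since $w'-w=O(1)$ and $\tau\asymp1/w$, we have $\ln(w'/w)=O(\tau)$. Thus
$w_n\asymp w_0$ and $L=O(w_0)$, and the remainders in \eqref{eq:kick} add up to
$O(1)$. Put $\tilde\chi_n=\chi_0+\sum_{n'<n}(\dot\beta\Gamma/w)_{n'}$. By
\eqref{eq:dchi}, $\tilde\chi_n=\chi_n+O(1/w_0)$. This sequence has a bounded
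number of monotone pieces, since $\beta$ is analytic. Moreover
$|\dot\beta(t_n)|=O(w_0|\tilde\chi_{n+1}-\tilde\chi_n|)$. We apply
Lemma~\ref{le:sum}(b), with $\Lambda=w_0$ and $Z=0$, to each term of
\eqref{eq:kick}. The bounds can be summed over $l$ because the $\bm a_l$ decay
exponentially.
\end{pf}

An error of this order is familiar from the theory of Arnold and Neishtadt for
smooth two-frequency systems with a monotone frequency ratio \cite{AKN}. Here the
monotonicity is supplied by \eqref{eq:dchi}. Its failure at $\dot\beta=0$ does no
harm, because the leading term of \eqref{eq:kick} vanishes there as well.

\subsection{Escape Rates}

\begin{theorem}\label{th:decay}
Let $\beta^*(t)=\max_{0\le t'\le t}\beta(t')$ and define $s^*(t)\in(0,s_h]$ by
\begin{equation}\label{eq:sstar}
 R\big(s^*(t),\beta(0)\big)=R\big(s_h,\beta^*(t)\big).
\end{equation}
Then, as $v\to\infty$,
\begin{equation}\label{eq:decay}
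 N_v(t)-\Prob\big(s_{\rm in}<s^*(t)\big)\to0
\end{equation}
uniformly for $t_1\le t\le t_v$, where $t_1>0$ is fixed and $t_v=o(\sqrt v)$.
\end{theorem}

\begin{pf}
Fix $t>0$ and the initial position and direction. Up to a null set there are
three cases.

1. $s_{\rm in}>s_h$. Any fixed number of collisions converges to those of the
frozen ellipse as $v\to\infty$. By Lemma~\ref{le:static}, almost every such
particle escapes in a time $O(1/v)$.

2. $s_{\rm in}<s^*(t)$. Then $\rho_{\rm in}=R(s_{\rm in},\beta(0))$ is strictly
smaller than the minimum of $R(s_h,\beta(t'))$ over $0\le t'\le t$. We apply
Lemma~\ref{le:adiab} once per period. As long as the preceding collisions have
$s<s_h$, it gives $I_n\asymp v$ and
$\rho_n=\rho_{\rm in}+O((1+t_n)/\sqrt v)$, hence $s_n<s_h$. By induction the
particle survives until $t$. If $t\ge T$, the same argument works until $t_v$.

3. $s^*(t)<s_{\rm in}<s_h$. The solution $\bar s(\beta)$ of
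$R(\bar s,\beta)=\rho_{\rm in}$ increases with $\beta$ and equals $s_h$ at some
$\beta_e$ with $\beta(0)<\beta_e<\beta^*(t)$. The angle
$\chi(\bar s(\beta),\beta)$ increases strictly. We can thus choose
$\beta_2\in(\beta_e,\beta^*(t))$, arbitrarily close to $\beta_e$, such that
$s_h<\bar s(\beta_2)<1$ and $\chi/\pi$ is irrational. Let $t_2<t$ be the first
time with $\beta=\beta_2$. By Lemma~\ref{le:adiab} and induction,
$s_n=\bar s(\beta(t_n))+O(v^{-1/2})$ until $t_2$. In the ellipse frozen at $t_2$,
every point of the curve $s=\bar s(\beta_2)$ reaches the open hole within a
bounded number of collisions. By compactness and continuity, the particle does so
too if $v$ is large.

Dominated convergence gives \eqref{eq:decay} for fixed $t$, and case 2 extends
the lower bound to $t_v$. The convergence is uniform because $N_v$ is monotone,
while the limit is continuous and is constant for $t\ge T$.
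\end{pf}

For the breathing ellipse \eqref{eq:breathing}, the limiting emission takes place
during the first quarter period. It is followed by a plateau, whose height is
obtained by inserting $\sin\beta^*=(1+C)/(2+C)$ into \eqref{eq:sstar}. A particle
of case 3 leaves at $\beta=\beta_e+o(1)$ with $s=s_h+o(1)$. As $J=wcj$ is
conserved to leading order, its escape speed obeys
\begin{equation}
 \frac{v_{\rm esc}}{v}\to\frac{c(0)\,j(s_{\rm in})}{c_e\,j(s_h)}<1 .
\end{equation}
Here $c_e>c(0)$ is the value at $\beta_e$ of
$c=\sqrt{(1+\sin\beta)/(1-\sin\beta)}$. This proves, in the limit of high speed,
the deceleration of the emitted librators seen in ref.~\cite{Le07b}.

\section{Saturation Value of the Driven Ellipse}\label{sec:sat}

We now turn to $N_v(\infty)=\lim_{t\to\infty}N_v(t)$. On the minor axis
$\chi=2\beta$, so the $l$th term of \eqref{eq:kick} is resonant when
$2l\beta/\pi$ is an integer. Let $m\ge2$ be any integer such that
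\begin{equation}\label{eq:m}
 2l\beta(t)/\pi\notin\mathbb Z\quad\text{for all $t$ and all }1\le l<m .
\end{equation}
The value $m=2$ is admissible for every driving, since $0<\beta<\pi/2$. For
\eqref{eq:breathing} we have $B/A<2/3<\sin(\pi/4)$, and $m=3$ is admissible for
all $C$.

\begin{theorem}\label{th:main}
Assume that the initial positions satisfy $\Prob(|x|\le r)\ge\kappa_0r$ for some
$\kappa_0>0$ and all small $r$. For every $\eta>0$ there are $\kappa>0$ and $v_1$
such that, for all $v>v_1$,
\begin{equation}\label{eq:main}
 N_{\tilde v}(\infty)\ge\kappa\,v^{-1/(2m)}
\end{equation}
for all speeds $\tilde v\in[v,v+1]$ outside a set of measure at most $\eta$. The
particles counted in this bound move on invariant tori and have bounded energy.
\end{theorem}

The assumption holds for positions that are uniform in the billiard, or uniform
in $\varphi$ on the smallest ellipse. Integrating \eqref{eq:main} over the speed
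shows that \textit{for every amplitude and frequency, such an ensemble has a
positive saturation value if its speed density is positive at large speeds}. An
example is a thermal ensemble of any temperature.

For weak driving there is no restriction on the speed.

\begin{theorem}\label{th:weak}
Let $A=A_0+CA_1(t)$ and $B=B_0+CB_1(t)$, with $A_0>B_0>0$. The initial positions
may depend on $C$, provided that they converge as $C\to0$ to points of the closed
static ellipse, with no mass at the foci. Let $N_s$ be the static saturation value
of the limiting ensemble. Then $\lim_{C\to0}N_v(\infty)=N_s$ for every $v>0$.
\end{theorem}

We use the KAM theorem in the Whitney-smooth form due to P\"oschel \cite{Poe82},
as carried over to mappings by Shang \cite{Sha00}. Let $\mathcal D_\gamma$ be the
set of $\bm\Omega\in\mathbb R^2$ with
$|\bm l\cdot\bm\Omega-2\pi n|\ge\gamma|\bm l|^{-6}$ for all
$\bm l\in\mathbb Z^2\setminus\{0\}$ and $n\in\mathbb Z$.

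\medskip\noindent\textbf{KAM theorem.} \textit{Let $h$ be real analytic near a
closed disk $D\subset\mathbb R^2$, let $\nabla h$ be a diffeomorphism there, and
let $D'$ be a smaller concentric disk. Fix $\gamma,\epsilon>0$. Every smooth exact
symplectic mapping that is sufficiently $\mathcal C^\infty$-close on
$\mathbb T^2\times D$ to $(\bm\psi,\bm P)\mapsto(\bm\psi+\nabla h(\bm P),\bm P)$
admits a function $\tilde{\bm\Omega}$ on $\mathbb T^2\times D'$, within $\epsilon$
of $\nabla h$ in $\mathcal C^2$, with the following property. Each point with
$\tilde{\bm\Omega}\in\mathcal D_\gamma$ lies on an invariant torus on which
$\bm P$ varies by less than $\epsilon$.}\medskip

The function $\tilde{\bm\Omega}$ is a Whitney extension of the frequency vector of
the tori. In the situation of Theorem~\ref{th:main} the KAM theorem does not apply
directly, since the driving is not small and one period contains of the order of
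$v$ collisions. We first show that the mapping over a whole period is nearly
integrable close to the minor axis.

\subsection{Motion near the Minor Axis}

Choose positive reference actions $\bm I_*=(I_*,J_*)$ and put
\begin{equation}\label{eq:delta}
 \rho_*=J_*/I_*,\qquad \delta=\rho_*+\rho_*^m\sqrt{I_*}+1/J_* .
\end{equation}
We take $\delta$ small, so that also $1/I_*\le\delta$. In order to control
derivatives we admit complex initial data.

\begin{lemma}\label{le:axis}
Fix $Y\ge1$ and let $|\bm I_0-\bm I_*|\le Y$, $|t_0|\le Y/I_*$ and
$|\im\theta_0|\le Y$. If $\delta$ is small enough, the orbit is defined as long as
$\re t_n\le2T$, and
\begin{subequations}
\begin{align}
 \bm I_n&=\bm I_0+O(\delta),\label{eq:axisI}\\
 (2\pi n,\theta_n-\theta_0)&=\int_{t_0}^{t_n}\bm\nu(\bm I_0,t)\,dt
 +\bm\phi(t_n)+O(\delta).\label{eq:axisA}
\end{align}
\end{subequations}
The real analytic function $\bm\phi$ depends only on the driving, and
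$\bm\phi(0)=0$.
\end{lemma}

\begin{pf}
We assume inductively that before the $n$th collision
\begin{equation}\label{eq:boot}
 |\bm I-\bm I_*|\le Y+1,\qquad|\im t|\le Z/I_*,\qquad|\im\theta|\le Z,
\end{equation}
with $Z$ to be chosen below. At the $n$th collision these bounds then hold with
larger constants. They imply $|\zeta_\pm|\asymp\sqrt{\rho_*}$. They also imply
that $t$, $s$ and $w/I_*$ are within $O(1/I_*)$ of the real values that belong to
$\bm I_*$ and $\re t$. In particular $\re\tau\asymp1/I_*$ and $n=O(I_*)$.

Let $\tilde\chi$ be the value of $\chi$ for the actions $\bm I_*$ at the time
$\re t$. It equals $2\beta+O(\rho_*)$, and its derivative with respect to $\beta$
is bounded below by a positive constant. By \eqref{eq:zeta},
Lemma~\ref{le:sum} applies with $\Lambda=I_*$ to
$g=\rho_*^{-|l|}\dot\beta\,\bm a_l$ for each fixed $l$. We sum \eqref{eq:kick}
along the orbit:
\begin{enumerate}
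\item The terms with $|l|<m$ give $O(\rho_*)$, by \eqref{eq:m} and part (a).
\item The terms with $m\le|l|<2m$ give $O(\rho_*^m\sqrt{I_*})$, by part (b).
\item The terms with $|l|\ge2m$ are together $O(\rho_*^{2m})$ per collision. They
give $O(\rho_*^{2m}I_*)=O(\delta^2)$.
\item The remainders give $O(\rho_*+1/I_*)$.
\end{enumerate}
This proves \eqref{eq:axisI}.

For the angles, put $\bm\Theta=(2\pi,\chi)\,c\sigma/\bar\ell=O(\rho_*)$ and
consider, for one collision,
\[
 \bm d=(2\pi,\theta'-\theta)-\int_t^{t'}\bm\nu(\bm I,t'')\,dt''
 +\bm\Theta'-\bm\Theta .
\]
By \eqref{eq:chi}, \eqref{eq:length} and \eqref{eq:nu}, $\bm d$ vanishes at
$1/w=0$. Apart from $\theta'-\theta-\chi$, it is analytic in $(z,t,1/w)$ and even
in $z$. We obtain $\theta'-\theta-\chi$ by dividing \eqref{eq:zeta} by
$e^{\pm i\chi}\zeta_\pm$ and taking logarithms. The part of $U_\pm$ that is linear
in $z$ contributes a constant and a multiple of $e^{\mp2i\theta}$. Hence
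\[
 \bm d=w^{-1}\big[\bm d_0(t)+\bm d_+(t)e^{2i\theta}+\bm d_-(t)e^{-2i\theta}
 +O(\delta)\big]
\]
with analytic coefficients, of which $\bm d_0$ is real for real $t$.

We sum over the collisions. The terms with $\bm d_\pm$ give $O(1/I_*)$ by
Lemma~\ref{le:sum}(a). Since $1/w=[1+O(\delta)]\,\tau/(2B)$, the terms with
$\bm d_0$ give $\bm\phi(t_n)+O(\delta)$, where
$\bm\phi(t)=\int_0^t\bm d_0/(2B)\,dt'$. The terms with $\bm\Theta$ telescope.
Finally, $\partial\bm\nu/\partial\bm I$ is bounded, so that by \eqref{eq:axisI}
the replacement of $\bm I$ by $\bm I_0$ in the integrals costs $O(\delta)$. This
proves \eqref{eq:axisA}.

To close the induction we take the imaginary part of \eqref{eq:axisA},
integrating along $t_0\to0\to\re t_n\to t_n$. The imaginary parts of the first two
pieces are bounded independently of $Z$. The third piece equals
$i\,\bm\nu(\bm I_*,\re t_n)\im t_n+O(\delta)$, and $\im\bm\phi(t_n)=O(\delta)$. As
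$\nu_1\asymp I_*$, the first component bounds $I_*|\im t_n|$, and the second then
bounds $|\im\theta_n|$. Both bounds have the form $K_Y+O(\delta)$ with $K_Y$
independent of $Z$. We choose $Z>K_Y+Y$ and then $\delta$ small. This restores
\eqref{eq:boot} at the $n$th collision.
\end{pf}

\subsection{Mapping over One Period}

Collisions near $t=0$ that belong to the same trajectory will be identified. A
similar return construction was used for the Fermi-Ulam model in
ref.~\cite{DeS12}.

We first need canonical coordinates for $|t|=O(1/I_*)$. Put
\[
 t^\circ=\int_0^t\frac{B(0)^2}{B(t')^2}\,dt',\qquad w^\circ=w\,\frac{B(t)}{B(0)},
\]
so that $E\,dt=\frac12(w^\circ)^2dt^\circ$. We regard $(t^\circ,w^\circ,\xi,p)$ as
a collision in the ellipse frozen at $t=0$. Let
$\bm I^\circ,\theta^\circ,\hat t^\circ$ be its static variables, and define
\[
 \bm\psi=(0,\theta^\circ)-\bm\nu(\bm I^\circ,0)\,\hat t^\circ,\qquad
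 \bm P=\bm I^\circ-\bm I_* .
\]
By \eqref{eq:that}, $\lambda=\bm I^\circ\cdot d\bm\psi$ up to an exact form. So
far $\psi_1$ ranges over an interval and $\psi_2$ is an angle.

The passage to the variables marked by $\circ$ changes $k$, $\beta$ and
$\zeta_\pm$ by factors $1+O(1/I_*)$. It leaves the first term of
$I=wB/\pi+k\,O(s)$ unchanged. Therefore
\begin{equation}\label{eq:chart}
 \bm\psi=(0,\theta)-\bm\nu(\bm I_*,0)\,t+O(\delta),\qquad
 \bm P=\bm I-\bm I_*+O(\delta).
\end{equation}
Lemma~\ref{le:axis} with $n=1$ now shows that $\mathcal M^{-1}$ is
$O(\delta)$-close to the translation $\mathcal T:\psi_1\mapsto\psi_1+2\pi$.

Let $n_*$ be the integer part of $\int_0^T\nu_1(\bm I_*,t)\,dt/2\pi$. By
\eqref{eq:axisA}, $t_{n_*}=T+O(1/I_*)$. Let $\mathcal G$ be $\mathcal M^{n_*}$
followed by $t\mapsto t-T$. It commutes with $\mathcal M$. From
Lemma~\ref{le:axis} and \eqref{eq:chart} we obtain
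\begin{equation}\label{eq:G}
 \mathcal G(\bm\psi,\bm P)=(\bm\psi+\bm\Omega_0+\mathsf H\bm P,\ \bm P)+O(\delta).
\end{equation}
Here $\bm\Omega_0=\int_0^T\bm\nu(\bm I_*,t)\,dt+\bm\phi(T)-(2\pi n_*,0)$, which is
bounded once its second component is reduced modulo $2\pi$. The matrix
$\mathsf H$ is the time integral of the Hessian of \eqref{eq:H} at $J=0$,
\begin{equation}\label{eq:twist}
 \bm P\cdot\mathsf H\bm P=\int_0^T\Big[\frac{(\pi P_1+\beta P_2)^2}{B^2}
 +\frac{P_2^2}{2A^2}\Big]dt .
\end{equation}
It is \textit{positive definite for every driving}, which is why
Theorem~\ref{th:main} needs no nondegeneracy assumption. All estimates hold on
complex domains of arbitrary fixed size. By Cauchy's inequalities they hold for
any fixed number of derivatives on bounded real domains.

Next we turn $\mathcal M$ into an exact translation. The mapping
$\mathcal M^{-1}\mathcal T^{-1}$ is exact symplectic and close to the identity. It
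therefore has a generating function that differs from that of the identity by a
single-valued term $O(\delta)$. We multiply this term by a smooth cutoff that
equals $0$ for $\psi_1\le2$ and $1$ for $\psi_1\ge4$. The resulting exact
symplectic mapping $\Phi$, taken on $-1<\psi_1<2\pi+1$, satisfies
$\Phi\mathcal T=\mathcal M^{-1}\Phi$ for $|\psi_1|<1$. This relation extends
$\Phi$ to any bounded range of $\psi_1$, where it stays $O(\delta)$-close to the
identity together with its derivatives.

After conjugation by $\Phi$ we have $\mathcal M=\mathcal T^{-1}$, while
\eqref{eq:chart} and \eqref{eq:G} remain valid on real domains. Now $\mathcal G$
commutes with $\mathcal T$. It defines a symplectic mapping on
$\mathbb T^2\times D$, where $D$ is a disk of arbitrary fixed radius.

This mapping is exact. Indeed, \eqref{eq:exact} gives
$\mathcal G^*\lambda-\lambda=dS_{\mathcal G}$ with
$S_{\mathcal G}=\sum_{0\le n<n_*}S\circ\mathcal M^n$. Since $S$ has period $T$,
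\[
 S_{\mathcal G}\circ\mathcal M-S_{\mathcal G}=S\circ\mathcal G-S .
\]
As $\mathcal G$ and $\mathcal M$ commute, this identity is preserved when an exact
form is added to $\lambda$. In the new coordinates we may thus take
$\lambda=(\bm I_*+\bm P)\cdot d\bm\psi$. Then $S$ is constant, because
$\mathcal M$ is a translation. Hence $S_{\mathcal G}$ is periodic in $\psi_1$ as
well as in $\psi_2$.

The KAM theorem therefore applies to $\mathcal G$ for small $\delta$. The
threshold does not depend on $\bm I_*$, because $\bm\Omega_0$ can be removed by a
bounded shift of $\bm P$. Along a trajectory that belongs to an invariant torus,
Lemma~\ref{le:axis} applies anew in each period. Thus $\bm I=\bm I_*+O(1)$ and
$s=O(\rho_*)<s_h$ at \emph{all} collisions, and the particle never escapes.

\subsection{Fraction of Trapped Particles}

The ensemble has measure zero in phase space, so we still have to show that it
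meets the tori.

\begin{pf}[Proof of Theorem~\ref{th:main}]
Put $r=\delta_0v^{-1/(4m)}$ with a small constant $\delta_0$. Consider the
particles that start at $|x|\le\kappa_1r$ with velocity
$\tilde v\,(\sin\alpha,\cos\alpha)$, where $r\le\alpha\le2r$ and
$\tilde v\in[v,v+1]$. For each $\tilde v$ they form a fraction of at least
$\kappa_0\kappa_1r^2/2\pi$ of the ensemble. By \eqref{eq:s},
\[
 c^2s_{\rm in}=(x\cos\alpha-y\sin\alpha)^2+c^2\sin^2\alpha .
\]
For a small fixed $\kappa_1$ it follows that $s_{\rm in}\asymp r^2$ and
$\partial_\alpha s_{\rm in}\asymp r$.

At the first collision, $z$, $w-\tilde v$ and $\tilde vt$ are analytic functions
of $(x,y,\alpha,1/\tilde v)$. Hence
$\bm I=\tilde vc(0)\,\big(f(s_{\rm in},\beta(0)),j(s_{\rm in})\big)$ up to a
bounded analytic function of these variables. We fix $(x,y)$ and use $\tilde v$
and $\hat\alpha=vr\alpha$ as parameters. As $v\to\infty$,
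\[
 \partial_{\tilde v}I=B(0)/\pi+o(1),\quad\partial_{\hat\alpha}I=O(1),\quad
 \partial_{\tilde v}J=o(1),\quad\partial_{\hat\alpha}J\asymp1 .
\]
The derivatives of $\theta$ and of $vt$ are $O(1/(vr^2))=o(1)$.

Divide the parameter range $[v,v+1]\times[vr^2,2vr^2]$ into rectangles with sides
between $1$ and $2$. In each rectangle let $\bm I_*$ be the value of $\bm I$ at
the center. Then $I_*\asymp v$ and $\rho_*\asymp r^2$, so that
\[
 \delta=O(\delta_0^{2m})+o(1).
\]
On the rectangle the Jacobian matrix of $\bm I$ is constant up to $o(1)$. Given
$\gamma$, we choose $\epsilon$ and then $\delta_0$ small, and $v$ large. By
\eqref{eq:chart}, \eqref{eq:G} and the KAM theorem, the mapping
$(\tilde v,\hat\alpha)\mapsto\tilde{\bm\Omega}$ is then $\mathcal C^1$-close to an
affine mapping whose matrix and inverse matrix are uniformly bounded. It is thus
injective, with a Jacobian determinant bounded away from zero.

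In any disk of fixed radius the complement of $\mathcal D_\gamma$ has area
$O(\gamma)$. All points of the rectangle, except for a fraction $K\gamma$,
therefore lie on invariant tori. The constant $K$ does not depend on $\gamma$,
$\delta_0$, $v$, the rectangle or the position.

We sum over the rectangles and average over $(x,y)$. By Markov's inequality, at
least half of the selected particles are trapped for all $\tilde v$ outside a set
of measure $2K\gamma$. With $\gamma=\eta/2K$ we obtain \eqref{eq:main}, where
$\kappa=\kappa_0\kappa_1\delta_0^2/4\pi$.
\end{pf}

\subsection{Weak Driving}

\begin{pf}[Proof of Theorem~\ref{th:weak}]
Let $s_{\rm in}$ refer to $C=0$. By Lemma~\ref{le:static} and continuity, almost
every particle with $s_{\rm in}>s_h$ escapes for all sufficiently small $C$. Hence
$\limsup N_v(\infty)\le N_s$.

For the lower bound we fix the limiting position. Up to an arbitrarily small
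measure, the directions $\alpha$ with $s_{\rm in}<s_h$ are covered by finitely many
short closed arcs on which $0<s_{\rm in}<s_h$ and
$\partial_\alpha s_{\rm in}\ne0$. Consider one such arc.

We apply the static transformation \eqref{eq:that} of the ellipse $(A_0,B_0)$ to
$(t,E,\xi,p)$. This gives the angles $(2\pi\hat t/T,\theta)$ and the actions
$(-TE/2\pi,J)$. By \eqref{eq:exact} and the transversality of the chords,
$\mathcal M$ is exact symplectic and analytic in these variables and in $C$. At
$C=0$ it advances the angles by
\[
 \bm\Omega=\Big(\frac{2\pi\bar\ell(s)}{Tw},\ \chi(s)\Big),
\]
which is the gradient of $-2\pi I$. The Jacobian of $\bm\Omega$ with respect to
$(w,s)$ is nonzero, because $\partial_s\chi>0$. The KAM theorem thus applies for
small $C$ near the actions of the arc, and $s<s_h$ on the resulting tori.

The first collision depends smoothly on $\alpha$, on $C$ and on the initial
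position. As $C\to0$, the curve $\alpha\mapsto\tilde{\bm\Omega}$ therefore
converges in $\mathcal C^2$ to the curve traced by $\bm\Omega$ at $w=v$. From
\eqref{eq:length} we get $d\bar\ell=cj\,d\chi$. The slope
$d\Omega_1/d\Omega_2=2\pi cj(s)/(Tv)$ has a nonzero derivative, so the limiting
curve has nonzero curvature.

We finish with the standard argument for Diophantine points on curves
\cite{Pya69}. Split the arc into finitely many pieces, so short that for every
unit vector $\bm e$ the first or the second derivative of
$\bm e\cdot\tilde{\bm\Omega}$ is bounded away from zero on each piece, uniformly
in $\bm e$ and in small $C$. The inequality
$|\bm l\cdot\tilde{\bm\Omega}-2\pi n|<\gamma|\bm l|^{-6}$ then holds on a set of
measure $O(\gamma^{1/2}|\bm l|^{-7/2})$, and only $O(|\bm l|)$ values of $n$ occur.
The sum over $\bm l\in\mathbb Z^2\setminus\{0\}$ converges. For small $C$, all
directions of the arc outside a set of measure $O(\sqrt\gamma)$ are thus trapped.
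Since $\gamma$ is arbitrary, Fatou's lemma for the average over the positions
gives $\liminf N_v(\infty)\ge N_s$.
\end{pf}

\section{Concluding remarks}

Periodic driving of the half-diameters does not remove the saturation value of
the open ellipse. For weak driving it is close to the static value at every
speed. For arbitrary driving, a fast ensemble decays according to
\eqref{eq:decay} to a plateau that is fixed by the smallest eccentricity reached,
and it stays there for all times $o(\sqrt v)$. For most large speeds, the later
decay stops at or above $\kappa v^{-1/(2m)}$. For the breathing ellipse
\eqref{eq:breathing} this bound is $\kappa v^{-1/6}$ at every amplitude. In the
regimes covered by Theorems~\ref{th:main} and \ref{th:weak}, a power law such as
that of refs.~\cite{Le07a,Le07b} can describe a transient, or the difference
$N(t)-N(\infty)$, but not $N(t)$ as $t\to\infty$.

Some questions remain open. We have not computed the thresholds in $v$ and $C$, so
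the theorems do not give the saturation values of the particular monoenergetic
runs of ref.~\cite{Le07b}. Theorem~\ref{th:main} excludes a small set of speeds,
which may be an artifact of the proof. Finally, our only upper bound on
$N_v(\infty)$ at high speed is the height of the plateau. The resonant term
$\rho^m\sqrt v$ in \eqref{eq:delta} reaches order one at
$\rho\asymp v^{-1/(2m)}$. This suggests that the exponent in \eqref{eq:main} is
optimal when the $m$th resonance is actually crossed, but we have not proved it.

\end{document}
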